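\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{hyperref}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\nc}{\newcommand}
\nc{\msl}{\mathfrak{sl}}
\nc{\fg}{\mathfrak g}
\nc{\gh}{\widehat{\mathfrak g}}
\nc{\fh}{\mathfrak h}
\nc{\fb}{\mathfrak b}
\nc{\fn}{\mathfrak n}
\nc{\fa}{\mathfrak a}
\nc{\fI}{\mathfrak I}
\nc{\bC}{\mathbb C}
\nc{\bZ}{\mathbb Z}
\nc{\bO}{\mathbb O}
\nc{\bK}{\mathbb K}
\nc{\bk}{\mathbf k}
\nc{\bfD}{\mathbf D}
\nc{\bfT}{\mathbf T}
\nc{\la}{\lambda}
\nc{\La}{\Lambda}
\nc{\al}{\alpha}
\nc{\om}{\omega}
\nc{\veps}{\varepsilon}
\nc{\pa}{\partial}
\nc{\T}{\otimes}
\nc{\U}{\mathrm U}
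\nc{\We}{W_{\mathrm{ext}}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[A short proof of the algebraic coherence conjecture]
{A short proof of the type A algebraic coherence conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feigin degenerated a spherical affine Demazure module of type A to a module over the
Iwahori algebra and proved that the limit is a sum of affine Demazure modules. His proof
depends on the coherence conjecture of Pappas and Rapoport, which Zhu established using
nearby cycles and Frobenius splitting. We give a short algebraic proof that does not use
Zhu's theorem. The character of the sum is computed by a central element of the affine
$0$-Hecke algebra. Once the loop grading is forgotten, this element acts on each positive
level as multiplication by a single character. Beyond the basic theory of integrable
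modules, the only input is the Demazure character formula together with Littelmann's
basis of Demazure modules.
\end{abstract}

\maketitle

\section{Introduction}
The purpose of this paper is to give a short proof of the main theorem of Feigin's paper
\cite{F25}, an algebraic form of the Pappas--Rapoport coherence conjecture in type A.
The theorem identifies an explicit degeneration of a spherical Demazure module with a sum
of Demazure modules in another integrable representation. The original proof takes the
dimension of this sum from Zhu's theorem \cite{Zhu14}. We compute the dimension directly
with Demazure operators, so that the coherence identity becomes a by-product of the
argument. We first recall the objects involved.

Let $\fg=\msl_n$, let $W=S_n$, and let $\La_0,\dots,\La_{n-1}$ be the fundamental weights
of $\widehat\msl_n$. Fix a dominant integral weight $\la$ of $\fg$. For every $k\ge 0$ the
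current algebra has a spherical Demazure module $D_{k,\la}$ of level $k$, generated by a
vector of weight $k\la$. Given a collection $\bk=(k_0,\dots,k_{n-1})$ of non-negative
integers with sum $k$, one can realize $D_{k,\la}$ as the Cartan component of
$\bigotimes_b D_{k_b,\la}$. Feigin's construction conjugates the action on the $b$-th
factor by the matrix $\diag(z+\veps,\dots,z+\veps,1,\dots,1)$, with $b$ entries
$z+\veps$, and lets $\veps$ tend to zero. The Cartan component then tends to a subspace
$D_{\bk,\la}$, which is a module over the Iwahori algebra $\fI$.

On the other side, let $\La_\bk=\sum_b k_b\La_b$, and let $\bar\La_\bk$ be the finite part
of this weight. The translations $t_{\sigma\la}$, $\sigma\in W$, belong to the extended
affine Weyl group. They define Demazure modules $D_{t_{\sigma\la}}(\La_\bk)$, all lying in
one irreducible integrable representation. Write $\bC_\mu$ for the one-dimensional
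$\fI$-module of weight $\mu$.

\begin{theoremA}[{\cite[Theorem 7.4]{F25}}]\label{thm:A}
For all $\la$ and $\bk$ there is an isomorphism of $\fI$-modules
\[
D_{\bk,\la}\T\bC_{\bar\La_\bk}\simeq\sum_{\sigma\in W}D_{t_{\sigma\la}}(\La_\bk).
\]
It takes the tensor products of extremal vectors to the generators of the summands.
\end{theoremA}

The normalizations are compared with those of \cite{F25} in Remark \ref{rem:conv}. For a
fundamental weight $\la$ one recovers the theorem on finite-dimensional representations
stated in the introduction of \cite{F25}; see Corollary \ref{cor:fund}.

It is not hard to embed the right-hand side into the left-hand side. The difficulty is to
show that the dimensions agree, and this is the content of the following identity.
Characters in this paper do not record the grading by powers of $z$.

\begin{theoremA}\label{thm:B}
Let $\La$ be a dominant integral affine weight of level $k$ with finite part $\bar\La$.
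Then
\[
\ch\sum_{\sigma\in W}D_{t_{\sigma\la}}(\La)=e^{\bar\La}\,\ch D_{k,\la}.
\]
\end{theoremA}

The resulting equality of dimensions is the coherence conjecture of Pappas and Rapoport
\cite{PR08}, translated from line bundles to Demazure modules. In type A it is tied to
the flatness of local models, studied by G\"ortz \cite{Go01}. Zhu \cite{Zhu14} proved the
conjecture by determining the special fiber of a global Schubert variety. The support of
this fiber is found with nearby cycles and central sheaves \cite{Ga01}, and its
reducedness is proved by Frobenius splitting. Hong and Yu \cite{HY24} refined Zhu's
theorem to an isomorphism of representations, which gives the equality of characters.
Thus both theorems above are known, and our contribution is the proof.

The proof of Theorem \ref{thm:B} has three steps. First, the Demazure character formula
writes the left-hand side as $Ze^\La$, where the operator $Z$ does not depend on $\La$.
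Second, the translations $t_{\sigma\la}$ form a conjugacy class, and this makes $Z$
commute with all Demazure operators. Third, the identity is immediate for $\La=k\La_0$,
and it spreads from there to the whole of level $k$. Indeed, the Demazure operators are
linear over the $W$-invariant characters, and the submodule they generate from
$e^{k\La_0}$ has full rank.

The individual ingredients have appeared before. The centrality of $Z$ is a special case
of He's description of the centers of $0$-Hecke algebras
\cite[Theorem 4.4 and \S 4.2]{He15}. The same element occurs in work of Cass \cite{C21}
on mod $p$ Hecke algebras, where it is related to central sheaves and to the Bernstein
elements of Vign\'eras and Ollivier. Computing with Demazure operators modulo the
imaginary root is a familiar device; see \cite{FoL06,LSS10}. The full rank statement,
which is the form in which we use Lemma \ref{lem:rank}, appears in Han's treatment of the
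mixing index conjecture \cite[Lemma 8.2]{Han26}. We prove the cases we need, since the
proofs are short. We are not aware of an earlier deduction of the coherence identity from
these facts. The passage from Theorem \ref{thm:B} to Theorem \ref{thm:A} follows the idea
of \cite[Proposition 7.3]{F25}. We apply the twist used there to the whole ambient tensor
product, which removes the need to compare intersections of submodules.

We add two comments on the scope of the argument. The proof of Theorem \ref{thm:B} applies
to any untwisted affine algebra (Remark \ref{rem:types}), but we work over $\bC$ and do
not discuss the twisted groups covered by \cite{Zhu14}. We also do not address the
conjecture of \cite{F25} on tensor factors whose weights are not proportional.

The sections are arranged in the following way. Section \ref{sec:prelim} fixes the
notation and states the results that we quote. Theorem \ref{thm:B} is proved in Section
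\ref{sec:coh}. In Section \ref{sec:constr} we recall the degeneration, and in Section
\ref{sec:Dem} we prove Theorem \ref{thm:A} and its corollaries. Section \ref{sec:ex}
illustrates the computation for $\msl_2$.

\section{Preliminaries}\label{sec:prelim}
\subsection{Finite-dimensional algebras}
Let $\fg=\msl_n=\fn_-\oplus\fh\oplus\fn$ be the usual triangular decomposition and put
$\fb=\fh\oplus\fn$. We identify $\fh$ with $\fh^*$ by the trace form $(\cdot,\cdot)$.
We write $e_\al$ for the matrix unit attached to a root $\al$ of either sign,
$\al_1,\dots,\al_{n-1}$ for the simple roots, and $\theta$ for the highest root. The
fundamental weights are $\om_1,\dots,\om_{n-1}$, and $\om_0=0$. Let $Q\subset P$ be the
root and weight lattices. For $\mu,\eta\in P$ the inequality $\mu\le\eta$ means that
$\eta-\mu$ is a sum of positive roots. The longest element of $W=S_n$ is $w_0$, and
$V_\mu$ is the irreducible $\fg$-module of highest weight $\mu$.

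\subsection{Infinite-dimensional algebras}
The facts in this subsection are standard; see \cite{Kac90,Kum02}. Put $\bO=\bC[[z]]$ and
$\bK=\bC((z))$. Let $\gh=\fg(\bK)\oplus\bC K$, where $K$ is central and
\[
[xz^m,yz^l]=[x,y]z^{m+l}+m\delta_{m+l,0}(x,y)K .
\]
This algebra contains the current algebra $\fg(\bO)$ and the Iwahori algebra
$\fI=\fb(\bO)\oplus z\fn_-(\bO)$. We regard an element of $\fh^*$ as a character of $\fI$
through the projection $\fI\to\fh$.

The degree operator is left out on purpose. Weights and characters are taken with respect
to $\fh\oplus\bC K$, that is, modulo the imaginary root. The weight lattice is then
$P^a=P\oplus\bZ\La_0$, and a weight $\xi=\bar\xi+k\La_0$ has finite part $\bar\xi$ and
level $\xi(K)=k$. The real root vector $e_\al z^m$ has weight $\al$ and coroot $\al+mK$.
In particular $\al_0=-\theta$. The fundamental weights are $\La_b=\La_0+\om_b$. Nodes of
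the affine Dynkin diagram are numbered modulo $n$.

The extended affine Weyl group $\We=W\ltimes P$ acts on $P^a$. The group $W$ fixes
$\La_0$, and the translation by $\mu\in P$ acts by
\[
t_\mu\xi=\xi+\xi(K)\mu .
\]
The subgroup $W^a=W\ltimes Q$ is a Coxeter group with generators $s_0,\dots,s_{n-1}$.
We have $\We=W^a\rtimes\Omega$, where $\Omega$ consists of the rotations $\tau_j$ of the
Dynkin diagram, $\tau_j\La_b=\La_{b+j}$. If $\mu\in\om_j+Q$, then $t_\mu\in W^a\tau_j$.
The Bruhat order is transported from $W^a$ to each coset $W^a\tau$, and elements of
different cosets are incomparable.

For a dominant $\La\in P^a$ let $L(\La)$ be the irreducible integrable module of highest
weight $\La$. It is graded, with $xz^m$ acting in degree $m$. For $w=w'\tau$ with
$w'\in W^a$ and $\tau\in\Omega$, let $v_{w\La}\in L(\tau\La)$ be the extremal vector
obtained by applying a lift of $w'$ to the highest weight vector. It is homogeneous, and
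the weight $w\La$ determines it up to a scalar. The Demazure module is the
finite-dimensional space
\[
D_w(\La)=\U(\fI)v_{w\La}\subset L(\tau\La).
\]
We use two properties of extremal vectors.
\begin{itemize}
\item[(E1)] One has $z\fh(\bO)v_\xi=0$. Let $r=\xi(\al+mK)$. If $r\ge0$, then
$(e_\al z^m)v_\xi=0$. If $r\le 0$, then $(e_\al z^m)^{-r}v_\xi$ is a non-zero multiple of
$v_{\xi-r\al}$.
\item[(E2)] Let $\La=\sum_b\La^{(b)}$ with all $\La^{(b)}$ dominant, and let
$w\in W^a\tau$. The product of the highest weight vectors in
$\bigotimes_bL(\tau\La^{(b)})$ generates a copy of $L(\tau\La)$, the Cartan component.
Its extremal vector $v_{w\La}$ is $\bigotimes_bv_{w\La^{(b)}}$.
\end{itemize}

Let $\la\in\om_j+Q$ be dominant and let $k\ge 0$. The spherical Demazure module is
\[
D_{k,\la}=\U(\fg(\bO))\,v_{k(\La_0+\la)}\subset L(k\La_j).
\]
By (E1) its generator is killed by $\fn(\bO)$ and by $z\fh(\bO)$. Hence all
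$\fh$-weights of $D_{k,\la}$ are $\le k\la$, and $k\la$ has multiplicity one. If the
generator is placed in degree zero, then the degree zero part is $V_{k\la}$, with extremal
vectors $v_{k(\La_0+\sigma\la)}$, $\sigma\in W$. The lowest of these is killed by $\fn_-$,
so it generates $D_{k,\la}$ over $\fI$. Therefore
\begin{equation}\label{eq:sph}
D_{k,\la}=D_{t_{w_0\la}}(k\La_0)=\sum_{\sigma\in W}D_{t_{\sigma\la}}(k\La_0).
\end{equation}

\subsection{Demazure operators}
The group ring $\bZ[P^a]$ is the direct sum of its level components
$R_k=\bZ[P]e^{k\La_0}$. Each component is preserved by $\We$ and by the operators
\[
\pi_i(g)=\frac{g-e^{-\al_i}s_i(g)}{1-e^{-\al_i}},\qquad \pa_i=\pi_i-1,
\qquad 0\le i<n .
\]
The $\pa_i$ satisfy the relations of the $0$-Hecke algebra, namely $\pa_i^2=-\pa_i$ and
the braid relations (see, for example, \cite[\S 2]{LSS10}). Also
$\tau_j\pa_i\tau_j^{-1}=\pa_{i+j}$. So for a reduced expression
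$w=s_{i_1}\cdots s_{i_l}\tau$ the operator $\pa_w=\pa_{i_1}\cdots\pa_{i_l}\tau$ depends
only on $w$. For a finite set $C\subset\We$ define
\[
\langle C\rangle=\{w:\ w\le c\text{ for some }c\in C\},\qquad
\pi_C=\sum_{w\in\langle C\rangle}\pa_w .
\]

\begin{lem}\label{lem:mult}
One has $\pi_i\pi_C=\pi_{C\cup s_iC}$ and $\pi_C\pi_i=\pi_{C\cup Cs_i}$.
\end{lem}
\begin{proof}
Put $A=\langle C\rangle$. The set $A\cup s_iA$ is a disjoint union of pairs
$\{u,s_iu\}$ with $u<s_iu$, and the smaller element of each pair lies in $A$. For such a
pair, $\pi_i\pa_u=\pa_u+\pa_{s_iu}$ and $\pi_i\pa_{s_iu}=0$. Hence $\pi_i\pi_C$ is the sum
of the $\pa_w$ over $A\cup s_iA$. By the subword property of the Bruhat order, this set is
$\langle C\cup s_iC\rangle$. The second formula is proved in the same way.
\end{proof}

We abbreviate $\pi_{\{w\}}$ to $\pi_w$. The lemma and induction on the length show that
$\pi_w=\pi_{i_1}\cdots\pi_{i_l}\tau$ is the usual Demazure operator.

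The next theorem is the only substantial result that we quote. Both parts hold for every
symmetrizable Kac--Moody algebra.

\begin{thm}\label{thm:quoted}
Let $\La$ be dominant.
\begin{enumerate}
\item \textup{(Demazure character formula; \cite{Kas93}, \cite[\S 8.2]{Kum02})}
For $w\in W^a$ one has $\ch D_w(\La)=\pi_we^\La$.
\item \textup{(Littelmann \cite{Li98})}
There are a basis $B$ of $L(\La)$ consisting of weight vectors and a map
$\iota:B\to W^a$ such that, for every $w\in W^a$, the set $\{v\in B:\iota(v)\le w\}$ is a
basis of $D_w(\La)$.
\end{enumerate}
\end{thm}

In \cite{Li98} the basis is indexed by Lakshmibai--Seshadri paths, and $\iota$ is the
minimal coset representative of the initial direction of a path.

\begin{cor}\label{cor:sum}
If $\La$ is dominant and $C$ is a finite subset of a coset $W^a\tau$, then
\[
\ch\sum_{w\in C}D_w(\La)=\pi_Ce^\La .
\]
\end{cor}
\begin{proof}
After replacing $\La$ by $\tau\La$ and $C$ by $C\tau^{-1}$, we may assume that $\tau=1$.
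Let $c_u$ be the character of the span of $\iota^{-1}(u)$. Theorem \ref{thm:quoted} gives
$\sum_{u\le w}c_u=\sum_{u\le w}\pa_ue^\La$ for all $w$. By induction on the length,
$c_u=\pa_ue^\La$. The sum of the modules $D_w(\La)$, $w\in C$, has the basis
$\iota^{-1}(\langle C\rangle)$, and the formula follows.
\end{proof}

\section{The coherence conjecture}\label{sec:coh}
From now on $\la\in\om_j+Q$ is a fixed dominant weight. We assume that the level $k$ is
positive, since for $k=0$ all modules in Theorems \ref{thm:A} and \ref{thm:B} are trivial.
Put
\[
C=\{t_{\sigma\la}:\sigma\in W\}\subset W^a\tau_j,\qquad Z=\pi_C .
\]
Thus $\langle C\rangle$ is the admissible set of $\la$.

\begin{lem}\label{lem:central}
The operator $Z$ commutes with $\pi_0,\dots,\pi_{n-1}$.
\end{lem}
\begin{proof}
The set $C$ is a conjugacy class of $\We$, so $s_iC=Cs_i$. Apply Lemma \ref{lem:mult}.
\end{proof}

Let $S=\bZ[P]^W\subset R_0$. Translations act trivially in level zero, so all of $\We$
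fixes $S$ pointwise. It follows that the operators $\pi_i$, $\tau$ and $Z$ are $S$-linear.
This is the point where it matters that we work modulo the imaginary root.

\begin{lem}\label{lem:rank}
Let $\nu\in Q$ be strictly dominant, for instance the sum of the positive roots. Then the
elements $\chi_\sigma=\pi_{t_{\sigma\nu}}e^{k\La_0}\in R_k$, $\sigma\in W$, are linearly
independent over $S$.
\end{lem}
\begin{proof}
The element $\chi_\sigma$ is the character of the submodule
$M_\sigma=D_{t_{\sigma\nu}}(k\La_0)$ of $D_{k,\nu}$. The $\fh$-weights of $M_\sigma$ have
the following properties for every $u\in W$.
\begin{itemize}
\item[(i)] Each weight $\mu$ of $M_\sigma$ satisfies $u^{-1}\mu\le k\nu$.
\item[(ii)] If $ku\nu$ is a weight of $M_\sigma$, then $\sigma\nu\le u\nu$.
\end{itemize}
Property (i) holds because the weights of $D_{k,\nu}$ form a $W$-stable set and are
$\le k\nu$. For (ii), note that the weight space of $D_{k,\nu}$ of weight $ku\nu$ is a
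line in degree zero. The degree zero part of $M_\sigma$ is generated over $\fb$ by a
vector of weight $k\sigma\nu$, so its weights are $\ge k\sigma\nu$.

Let $a_\sigma\in S$ be elements that are not all zero. Choose a weight $\eta$ which is
maximal among the weights occurring in at least one $a_\sigma$. Among the elements
$u\in W$ such that $\eta$ occurs in $a_u$, choose one with $u\nu$ minimal. We claim that
the weight $u(\eta+k\nu)+k\La_0$ occurs in $\sum_\sigma a_\sigma\chi_\sigma$.

Suppose that $u(\eta+k\nu)=\eta'+\mu$, where $\eta'$ occurs in $a_\sigma$ and $\mu$ is a
weight of $M_\sigma$. By (i) we have $u^{-1}\eta'\ge\eta$. As $a_\sigma$ is $W$-invariant,
the weight $u^{-1}\eta'$ occurs in $a_\sigma$ too. The maximality of $\eta$ forces
$u^{-1}\eta'=\eta$, and hence $\mu=ku\nu$. Now (ii) and the minimality of $u\nu$ give
$\sigma\nu=u\nu$, that is, $\sigma=u$. So there is just one contribution. It is the
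coefficient of $e^{u\eta}$ in $a_u$ times the multiplicity of $ku\nu$ in $M_u$, and both
factors are non-zero.
\end{proof}

\begin{thm}\label{thm:scalar}
Write $\ch D_{k,\la}=fe^{k\La_0}$. Then $Z$ acts on $R_k$ as multiplication by $f$.
\end{thm}
\begin{proof}
Since $D_{k,\la}$ is a finite-dimensional $\fg$-module, $f$ lies in $S$. So the operator
$E=Z-f$ on $R_k$ is $S$-linear, and by Lemma \ref{lem:central} it commutes with all the
$\pi_i$. Corollary \ref{cor:sum} and \eqref{eq:sph} show that $E(e^{k\La_0})=0$. Each
$\pi_{t_{\sigma\nu}}$ is a product of operators $\pi_i$, because $\nu\in Q$. Hence
$E(\chi_\sigma)=0$ for all $\sigma\in W$.

The fraction field of $\bZ[P]$ is a Galois extension of the fraction field of $S$ with
group $W$, so $R_k$ has rank $|W|$ over $S$. By Lemma \ref{lem:rank}, for every $g\in R_k$
there is a non-zero $a\in S$ such that $ag$ lies in the $S$-span of the $\chi_\sigma$.
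Then $aE(g)=E(ag)=0$, and so $E(g)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Corollary \ref{cor:sum} and Theorem \ref{thm:scalar},
\[
\ch\sum_{\sigma\in W}D_{t_{\sigma\la}}(\La)=Ze^\La=fe^\La=e^{\bar\La}\ch D_{k,\la}.
\qedhere
\]
\end{proof}

\begin{rem}\label{rem:types}
No special feature of type A has been used so far. For an arbitrary simple Lie algebra
$\fg$, take the translations from the coweight lattice, embedded into $P$ by the
normalized invariant form, and take $\nu$ in the coroot lattice. The same proof then gives
Theorem \ref{thm:B} for the untwisted affinization of $\fg$ and any dominant coweight
$\la$.
\end{rem}

\section{The construction}\label{sec:constr}
We now recall the degeneration from \cite[\S 5]{F25}. For $\veps\in\bC$ and $0\le b<n$,
let $\sh_b$ be the automorphism of $\fg(\bK)$ given by conjugation by
$\diag(z+\veps,\dots,z+\veps,1,\dots,1)$, with $b$ entries $z+\veps$. It fixes $\fh(\bK)$
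and multiplies $e_\al$ by $(z+\veps)^{(\om_b,\al)}$. Define
\[
\fa(\veps)=\bigl\{(\sh_0x,\dots,\sh_{n-1}x):\
x\in\fb(\bO)\oplus(z+\veps)\fn_-(\bO)\bigr\}\subset\bigoplus_{b=0}^{n-1}\fg(\bO).
\]
The inclusion holds because $(\om_b,\al)\in\{0,\pm1\}$. For $\veps\ne0$ the element $x$
runs over $\fg(\bO)$, and for $\veps=0$ it runs over $\fI$. In particular
$\fa(0)\simeq\fI$. (The algebra in \cite{F25} also contains the scalar matrices. They act
by scalars, so we omit them.)

Fix $\bk=(k_0,\dots,k_{n-1})$ with sum $k$. The algebra $\fa(\veps)$ acts on
\[
\bfT=\bigotimes_{b=0}^{n-1}D_{k_b,\la},
\]
the $b$-th component acting on the $b$-th factor. Let $x=x_++zx_-\in\fI$, where
$x_+\in\fb(\bO)$ and $x_-\in\fn_-(\bO)$. We denote by $x(\veps)$ the operator on $\bfT$
given by the element of $\fa(\veps)$ attached to $x_++(z+\veps)x_-$. This operator is a
polynomial in $\veps$. Finally, put
\[
d_\sigma=\bigotimes_{b=0}^{n-1}v_{k_b(\La_0+\sigma\la)}\quad(\sigma\in W),\qquad
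\bfD(\veps)=\U(\fa(\veps))\,d_{w_0}\subset\bfT\quad(\veps\ne0).
\]

\begin{lem}\label{lem:generic}
For $\veps\ne0$ the space $\bfD(\veps)$ contains all the vectors $d_\sigma$ and has the
same dimension as $D_{k,\la}$.
\end{lem}
\begin{proof}
Choose $\ell\in\bO$ with $\exp\ell=z+\veps$. The element $\om_b\T\ell\in\fh(\bO)$ acts on
the finite-dimensional space $D_{k_b,\la}$; let $\gamma_b$ be the exponential of this
operator. Then $\gamma_bx\gamma_b^{-1}=\sh_b(x)$ on $D_{k_b,\la}$ for all $x\in\fg(\bO)$.
By (E1), the operator $\gamma=\bigotimes_b\gamma_b$ multiplies each $d_\sigma$ by a
non-zero scalar. Hence $\bfD(\veps)$ is the image under $\gamma$ of the space
$\U(\fg(\bO))d_{w_0}$, where $\fg(\bO)$ acts diagonally. By (E2) this space is a copy of
$D_{k,\la}$ and contains all the $d_\sigma$.
\end{proof}

The spaces $\bfD(\veps)$ have constant dimension and are spanned by vectors that depend
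polynomially on $\veps$. So they form an algebraic curve in a Grassmannian of subspaces of
$\bfT$, and one defines
\[
D_{\bk,\la}=\lim_{\veps\to0}\bfD(\veps)\subset\bfT .
\]
Equivalently, as in \cite{F25}, $D_{\bk,\la}$ is spanned by the terms of lowest degree in
$\veps$ of the polynomial vectors $p(\veps)\in\bfD(\veps)$. By Lemma \ref{lem:generic},
\begin{equation}\label{eq:dim}
\dim D_{\bk,\la}=\dim D_{k,\la}.
\end{equation}

\begin{lem}\label{lem:contain}
The space $D_{\bk,\la}$ contains $N=\sum_{\sigma\in W}\U(\fa(0))d_\sigma$.
\end{lem}
\begin{proof}
For $x_1,\dots,x_r\in\fI$ the vector $x_1(\veps)\cdots x_r(\veps)d_\sigma$ is polynomial
in $\veps$. By Lemma \ref{lem:generic} it lies in $\bfD(\veps)$ for all $\veps\ne0$. So
its value at $\veps=0$ lies in the limit.
\end{proof}

\section{Demazure modules}\label{sec:Dem}
In this section we identify $N$ with a sum of Demazure modules and finish the proof of
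Theorem \ref{thm:A}.

\subsection{Twisting by a translation}
For $\mu\in P$, conjugation by $z^\mu$ lifts to the automorphism $\Ad_\mu$ of $\gh$ which
fixes $K$ and is given by
\[
e_\al z^m\mapsto e_\al z^{m+(\mu,\al)},\qquad
hz^m\mapsto hz^m+\delta_{m,0}(\mu,h)K\quad(h\in\fh).
\]
The following lemma is well known.

\begin{lem}\label{lem:twist}
Let $\La$ be dominant and let $t_\mu\in W^a\tau$. There is a linear isomorphism
$\phi:L(\La)\to L(\tau\La)$ such that $x\phi(v)=\phi(\Ad_\mu(x)v)$ for all $x\in\gh$.
It sends $\bC v_\xi$ to $\bC v_{t_\mu\xi}$ for every $\xi\in W^a\La$.
\end{lem}
\begin{proof}
Define a new action on $L(\La)$ by letting $x$ act as $\Ad_\mu(x)$. The automorphism
$\Ad_\mu$ permutes the real root vectors together with their coroots. So the new module is
irreducible and integrable, the vector $v_\xi$ has new weight $t_\mu\xi$, and (E1) holds
for these vectors with the new action and the new weights. The new weights fill the orbit
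$t_\mu W^a\La=W^a\tau\La$. By (E1), the vector whose new weight is the dominant weight
$\tau\La$ is killed by the simple root vectors. Hence the new module is isomorphic to
$L(\tau\La)$. Every weight of the orbit is reached from $\tau\La$ by reflections, so the
last part of (E1) identifies the remaining vectors $v_\xi$ with the extremal vectors.
\end{proof}

\begin{prop}\label{prop:embed}
There is an isomorphism of $\fI$-modules
\[
N\T\bC_{\bar\La_\bk}\simeq\sum_{\sigma\in W}D_{t_{\sigma\la}}(\La_\bk)
\subset L(\tau_j\La_\bk)
\]
which sends each $d_\sigma$ to a non-zero multiple of $v_{t_{\sigma\la}\La_\bk}$.
\end{prop}
\begin{proof}
Lemma \ref{lem:twist} with $\mu=\om_b$ gives isomorphisms
$\phi_b:L(k_b\La_j)\to L(k_b\La_{j+b})$. Their tensor product restricts to an injective
map
\[
\Phi:\bfT\longrightarrow\bigotimes_{b=0}^{n-1}L(k_b\La_{j+b}).
\]
For $x\in\fI$ we have $\Ad_{\om_b}(x)=\sh_b(x)+\om_b(x)K$, where $\sh_b$ is taken at
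$\veps=0$. Since $K$ acts on the $b$-th factor by $k_b$, summing over $b$ gives
\[
x\,\Phi(v)=\Phi\bigl(x(0)v+\bar\La_\bk(x)v\bigr).
\]
Here $x$ acts diagonally on the left. So $\Phi$ is an embedding of the $\fI$-module
$\bfT\T\bC_{\bar\La_\bk}$.

Up to a scalar, $\phi_b$ sends $v_{k_b(\La_0+\sigma\la)}$ to the extremal vector of weight
$k_b(\La_b+\sigma\la)=t_{\sigma\la}(k_b\La_b)$. By (E2), $\Phi(d_\sigma)$ is therefore the
extremal vector $v_{t_{\sigma\la}\La_\bk}$ of the Cartan component $L(\tau_j\La_\bk)$.
Hence $\Phi$ maps $\U(\fa(0))d_\sigma$ onto $D_{t_{\sigma\la}}(\La_\bk)$ for every
$\sigma$.
\end{proof}

\subsection{The main theorem}
\begin{proof}[Proof of Theorem \ref{thm:A}]
Proposition \ref{prop:embed}, Theorem \ref{thm:B} and \eqref{eq:dim} give, in this order,
\[
\dim N=\dim\sum_{\sigma\in W}D_{t_{\sigma\la}}(\La_\bk)=\dim D_{k,\la}=\dim D_{\bk,\la}.
\]
So the inclusion $N\subset D_{\bk,\la}$ of Lemma \ref{lem:contain} is an equality, and
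Proposition \ref{prop:embed} provides the required isomorphism.
\end{proof}

\begin{rem}\label{rem:conv}
In \cite{F25} the translation $t_\mu$ is denoted by $z^\mu$, the ambient module is written
as $L(\La_\bk)$, and the factor $\bC_{\bar\La_\bk}$ is not displayed. The rotation of the
Dynkin diagram and the shift of weights enter there in the proof of Proposition 7.3, and
we have made them explicit. The module $L(\tau_j\La_\bk)$ is $L(\La_\bk)$ with the nodes
renumbered cyclically, and $\tau_j=1$ if $\la\in Q$. The factor $\bC_{\bar\La_\bk}$ only
shifts the action of $\fh$, and Theorem \ref{thm:B} shows that this shift is necessary.
\end{rem}

\begin{cor}[{\cite[Corollary 7.5]{F25}}]
The $\fI$-module $D_{\bk,\la}$ is generated by the vectors $d_\sigma$, and each of them
generates an affine Demazure module, up to the shift of weights. Moreover, $D_{\bk,\la}$
is cocyclic, and its cocyclic vector corresponds to the highest weight vector of
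$L(\tau_j\La_\bk)$.
\end{cor}
\begin{proof}
The first sentence is part of Theorem \ref{thm:A}. For the second, every non-zero
$\fI$-submodule of $L(\tau_j\La_\bk)$ contains a non-zero vector killed by all simple root
vectors, and such a vector spans the highest weight line.
\end{proof}

\subsection{Finite-dimensional representations}
Let $\la=\om_j$. Then $v_{k_b(\La_0+\om_j)}$ is a highest weight vector, so
$D_{k_b,\om_j}=V_{k_b\om_j}$ and $z\fg(\bO)$ acts by zero. For $1\le i<n$ the simple root
vector $e_i=e_{\al_i}$ gives the operator
\[
e_i(\veps)=\veps e_i^{(i)}+\sum_{b\ne i}e_i^{(b)}
\]
on $\bigotimes_bV_{k_b\om_j}$, where the superscript indicates the factor acted upon. By
the Poincar\'e--Birkhoff--Witt theorem, these operators generate $\bfD(\veps)$ from the
product $d_{w_0}$ of the lowest weight vectors. Thus $D_{\bk,\om_j}$ is the module denoted
by $V_{\bar\la}$ in \cite{F25}, for $\bar\la=(k_b\om_j)_b$, and Theorem \ref{thm:A}
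specializes as follows.

\begin{cor}\label{cor:fund}
For $\bar\la=(k_b\om_j)_b$ the module $V_{\bar\la}$ is generated by the tensor products of
extremal vectors, and
$V_{\bar\la}\T\bC_{\bar\La_\bk}\simeq\sum_{\sigma\in W}D_{t_{\sigma\om_j}}(\La_\bk)$.
\end{cor}

\section{Examples}\label{sec:ex}
Let $n=2$, $\om=\om_1$, $\tau=\tau_1$ and $\La=k_0\La_0+k_1\La_1$.

\subsection{The fundamental weight}
For $\la=\om$ we have $C=\{s_0\tau,s_1\tau\}$ and $Z=(\pi_0+\pi_1-1)\tau$. The weight
$\tau\La=k_1\La_0+k_0\La_1$ has finite part $k_0\om$. Put $y=e^\om$. Applied to
$e^{\tau\La}$, the operator $\pi_1$ produces the string from $y^{k_0}$ down to $y^{-k_0}$,
and $\pi_0$ produces the string from $y^{k_0}$ up to $y^{k_0+2k_1}$. Hence
\[
Ze^\La=e^{k\La_0}\bigl(y^{-k_0}+y^{-k_0+2}+\dots+y^{k_0+2k_1}\bigr)
=e^\La\bigl(y^{-k}+y^{-k+2}+\dots+y^{k}\bigr).
\]
The last factor is the character of $V_{k\om}$. The second string occupies $k_1+1$
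different degrees, while $D_{k,\om}=V_{k\om}$ lies in a single degree. So Theorem
\ref{thm:B} is false for graded characters.

\subsection{The root}
For $\la=2\om$ we have $C=\{s_0s_1,s_1s_0\}$ and
\[
Z=\pi_0\pi_1+\pi_1\pi_0-\pi_0-\pi_1+1 .
\]
The two Demazure modules have dimensions $(k_1+1)(k+1)$ and $(k_0+1)(k+1)$, which depend
on the choice of $\bk$. The dimension of their sum is
\[
(k_1+1)(k+1)+(k_0+1)(k+1)-(k_0+1)-(k_1+1)+1=(k+1)^2 .
\]
It depends only on the level and is equal to $\dim D_{k,2\om}$.

\end{document}
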